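\documentclass[11pt,a4paper,twoside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Se}{\mathbb S}
\newcommand{\Po}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{H}}
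\newcommand{\tH}{\widetilde{\operatorname{H}}{}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\op}{\operatorname{op}}

\begin{document}

\title{$n$-hereditary monomial algebras and Cohen--Macaulay posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all $n$-hereditary monomial algebras for $n\geq 3$, with no restriction on the relations: they are Vaso's $n$-representation-finite Nakayama algebras. In particular, none is $n$-representation-infinite. The case $n=2$ is very different. A $2$-hereditary quadratic monomial algebra is given by a bipartite graph, and we prove that it is $2$-representation-infinite exactly when a certain poset built from the graph is Cohen--Macaulay. Over any field, this holds for almost all bipartite graphs. Finally, we show that every semi-regular graph giving a $2$-representation-finite algebra is on the list found by Jacobsen, Sand\o y and Vaso.
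\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the higher Auslander--Reiten theory of Iyama \cite{Iya07}, the role of path algebras of acyclic quivers is played by the $n$-hereditary algebras. These have global dimension $n$, and each of them is either $n$-representation-finite ($n$-RF) \cite{IO11,IO13} or $n$-representation-infinite ($n$-RI) \cite{HIO14}. No analogue of Gabriel's theorem is known for $n\geq2$. It is therefore natural to look for the $n$-hereditary algebras in classes where projective resolutions can be written down, such as the monomial algebras.

Vaso \cite{Vas19} determined the $n$-RF Nakayama algebras. Sand\o y and Thibault \cite{ST21} proved that every $n$-hereditary truncated path algebra is one of these, and that so is every $n$-RF quadratic monomial algebra with $n\geq3$. Their main tool is the \emph{vanishing-of-$\Ext$ condition}
\begin{equation}\label{eq:van}
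\Ext^i_\Lambda(D\Lambda,\Lambda)=0\qquad\text{for }0<i<n,
\end{equation}
which holds for all $n$-hereditary algebras. Their results leave open the case of general monomial relations, and the $n$-RI case even for quadratic relations. Our first theorem settles both for $n\geq3$. We write $\mathbb A_m$ for the quiver $1\to2\to\cdots\to m$ and $\mathcal J$ for the arrow ideal.

\begin{thma}[Theorem \ref{thm:van}, Corollary \ref{cor:her}]
Let $\Lambda$ be a connected monomial algebra of global dimension $n\geq3$.
\begin{enumerate}
\item $\Lambda$ satisfies \eqref{eq:van} if and only if $\Lambda\cong k\mathbb A_m/\mathcal J^\ell$ for some $\ell\geq2$, where $m=\frac n2\ell+1$ if $n$ is even and $m=\frac{n+1}2\ell$ if $n$ is odd.
\item $\Lambda$ is $n$-hereditary if and only if $\Lambda\cong k\mathbb A_m/\mathcal J^\ell$ with $\ell\geq2$ and $m=\frac n2\ell+1$, where $n$ is even or $\ell=2$. In this case $\Lambda$ is $n$-RF.
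\end{enumerate}
\end{thma}

We then turn to $n=2$. By \cite[Theorem B]{ST21}, the quiver of a $2$-hereditary quadratic monomial algebra is a star. Such an algebra is thus described by a bipartite graph $B$, whose edges are the relations, and we denote it by $\Lambda_B$. We attach to $B$ an infinite poset $\Po_B$ (Definition \ref{def:poset}), and show that the cohomology of its intervals computes the powers of the inverse Serre functor of $\Lambda_B$.

\begin{thmb}[Theorem \ref{thm:CM}, Theorem \ref{thm:ec}, Corollary \ref{cor:almost}]\leavevmode
\begin{enumerate}
\item The $2$-RI quadratic monomial algebras are precisely the algebras $\Lambda_B$ for which $\Po_B$ is Cohen--Macaulay over $k$.
\item Among the bipartite graphs $B$ on two given sets of size $r$, the proportion for which $\Lambda_B$ is $2$-RI over every field tends to $1$ as $r\to\infty$.
\item Every bipartite graph is an induced subgraph of such a graph.
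\end{enumerate}
\end{thmb}

We know of no earlier example of an $n$-RI monomial algebra with $n\geq2$. Theorems A and B show that there are none for $n\geq3$, while for $n=2$ there are too many to list. Part (1) is in the spirit of the theorem of Polo \cite{Pol95} and Woodcock \cite{Woo98} that relates the Koszul property of incidence algebras to the Cohen--Macaulay property.

The $2$-RF algebras $\Lambda_B$ were classified in \cite{ST21} under a planarity hypothesis. Jacobsen, Sand\o y and Vaso \cite{JSV24} classified them in characteristic zero when the graph is regular or edge-transitive. For semi-regular graphs they obtained numerical restrictions, and they asked whether any example fails to be semi-regular or edge-transitive \cite[Question 1]{JSV24}. The poset $\Po_B$ lets us finish the semi-regular case.

\begin{thmc}[Theorem \ref{thm:RF}]
Let $k$ have any characteristic. Suppose that $B$ is semi-regular and that $\Lambda_B$ is $2$-RF. Up to exchanging the two colours and taking the bipartite complement, $B$ is a single edge, the cycle of length $8$, the subdivision of $K_{3,3}$, the subdivision of $K_5$, or the Heawood graph.
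\end{thmc}

These are the graphs of \cite[Theorem 1.2]{JSV24}, which give $2$-RF algebras in characteristic zero. Two cases remain outside our results, both with $n=2$. We do not decide whether $\Lambda_B$ can be $2$-RF for a graph that is not semi-regular, and we do not treat $2$-hereditary monomial algebras with longer relations.

\subsection*{Setup}
We work over an algebraically closed field $k$ and put $D=\Hom_k(-,k)$. Quivers are finite and connected. Modules are finitely generated left modules unless we say otherwise. Paths compose from right to left. In a path $p''p'$, we call $p'$ an \emph{initial segment} and $p''$ a \emph{final segment}. A path is \emph{nonzero} if it is nonzero in the algebra at hand. For a vertex $v$ we write $P_v=\Lambda e_v$, $I_v=D(e_v\Lambda)$ and $S_v$ for the corresponding projective, injective and simple modules. The kernel of a projective cover of $M$ is $\Omega M$.

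\section{Preliminaries}

\subsection{$n$-hereditary algebras}
Let $\Lambda$ be a connected finite-dimensional algebra of global dimension $n$. Consider the autoequivalence $\Se_n^{-1}=\RHom_\Lambda(D\Lambda,-)[n]$ of its bounded derived category.

\begin{definition}[\cite{HIO14}]
The algebra $\Lambda$ is \emph{$n$-RF} if each indecomposable projective $P$ admits some $j\geq0$ such that $\Se_n^{-j}P$ is an injective module. It is \emph{$n$-RI} if $\Se_n^{-j}\Lambda$ is a module for all $j\geq0$. It is \emph{$n$-hereditary} if $\Ho^i(\Se_n^{j}\Lambda)=0$ for all $j\in\Z$ and all $i\notin n\Z$.
\end{definition}

By \cite[Theorem 3.4]{HIO14}, $\Lambda$ is $n$-hereditary if and only if it is $n$-RF or $n$-RI. Taking $j=-1$ shows that $n$-hereditary algebras satisfy \eqref{eq:van}. Note that \eqref{eq:van} holds for $\Lambda$ if and only if it holds for $\Lambda^{\op}$.

\begin{proposition}[{\cite[Proposition 3.1]{Vas19}}]\label{prop:vaso}
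If $M$ is indecomposable and non-projective and $\Ext^1_\Lambda(M,\Lambda)=0$, then $\Omega M$ is indecomposable.
\end{proposition}

The next lemma is standard. We write $(-)^*=\Hom_\Lambda(-,\Lambda)$.

\begin{lemma}\label{lem:perfect}
Let $M$ be an indecomposable non-projective module with $\Ext^i_\Lambda(M,\Lambda)=0$ for $0<i<n$. Let $F_\bullet$ be its minimal projective resolution. Then $M$ has projective dimension $n$, and
\begin{equation}\label{eq:dual}
0\to F_0^*\to F_1^*\to\cdots\to F_n^*\to N\to0
\end{equation}
is a minimal projective resolution of an indecomposable right module $N$. Moreover, $\Omega^iM$ and $\Omega^iN$ are indecomposable for $0\leq i<n$.
\end{lemma}

\begin{proof}
If $d\geq1$ is the projective dimension of $M$, then $\Ext^d_\Lambda(M,\Lambda)\neq0$, so $d=n$. The complex $F_\bullet^*$ has cohomology $M^*$ in degree $0$, a module $N\neq0$ in degree $n$, and no other cohomology. As $\Ext^{n+1}_{\Lambda^{\op}}(N,M^*)=0$, it is isomorphic to $M^*\oplus N[-n]$ in the derived category. It is indecomposable there, because $\RHom_\Lambda(-,\Lambda)$ is a duality. Hence $M^*=0$ and $N$ is indecomposable. The resolution is minimal since its differentials are radical maps.

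Dualising once more gives $\Ext^i_{\Lambda^{\op}}(N,\Lambda)=0$ for $i<n$. The last claim now follows from Proposition \ref{prop:vaso} by induction on $i$.
\end{proof}

\subsection{Monomial algebras}
An algebra $\Lambda=kQ/I$ is \emph{monomial} if the admissible ideal $I$ is generated by paths. The nonzero paths then form a basis of $\Lambda$. The module $I_v$ has the dual basis $p^\vee$, indexed by the nonzero paths $p$ ending at $v$. A path $x$ sends $p^\vee$ to $(p')^\vee$ if $p=p'x$, and to zero if $x$ is not an initial segment of $p$.

We call a nonzero path $p$ \emph{maximal} if $p\alpha=0$ for every arrow $\alpha$. The elements $p^\vee$ with $p$ maximal give a basis of the top of $I_v$.

Suppose that a submodule $U\subseteq P_v$ is spanned by paths. Then $U=\bigoplus_q\Lambda q$, where $q$ runs over the nonzero paths in $U$ that have no proper initial segment in $U$. In particular, if $U$ is indecomposable, there is exactly one such $q$. We also need the following theorem of Zimmermann Huisgen.

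\begin{theorem}[\cite{ZH91}]\label{thm:ZH}
Over a monomial algebra, every second syzygy is a direct sum of modules of the form $\Lambda p$, with $p$ a path.
\end{theorem}

\subsection{Posets}
The cohomology of a finite poset means that of its order complex. For the empty poset, $\tH^{-1}=k$ is the only nonzero reduced cohomology group. By Hall's theorem, the M\"obius function $\mu(\xi,\eta)$ is the reduced Euler characteristic of the open interval $(\xi,\eta)$.

\begin{theorem}[{\cite[Theorem 6.1]{Bjo80}}]\label{thm:bjorner}
Let $\Po$ be a finite poset with a least and a greatest element. Suppose that whenever distinct elements $\zeta,\zeta'$ cover a common element and lie below some $\eta$, there is an element $\leq\eta$ covering both $\zeta$ and $\zeta'$. Then $\Po$ is shellable.
\end{theorem}

In this situation, the poset obtained by deleting the least and the greatest element has reduced cohomology only in its top dimension, over any field.

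\section{Classification of $n$-hereditary monomial algebras for $n\geq3$}

Up to the end of Section \ref{sec:van}, $\Lambda=kQ/I$ is a monomial algebra of global dimension $n\geq3$ that satisfies \eqref{eq:van}. Lemma \ref{lem:perfect} thus applies to every indecomposable non-projective injective module.

\subsection{Consequences of the vanishing-of-$\Ext$ condition}\label{sec:van}
Our aim is to show that $Q$ does not branch. We begin with the shape of the resolutions of the injective modules.

\begin{lemma}\label{lem:top}
If $M$ is an indecomposable non-projective injective module, then $\Omega M$ has a simple top.
\end{lemma}

\begin{proof}
In \eqref{eq:dual}, $F_1^*$ is the projective cover of $\Omega^{n-1}N$. This module is indecomposable, and it is a second syzygy because $n\geq3$. By Theorem \ref{thm:ZH} for $\Lambda^{\op}$, it has a simple top. Hence $F_1$ is indecomposable.
\end{proof}

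\begin{lemma}\label{lem:killer}
Let $p_1,\dots,p_t$ be maximal paths ending at $v$, where $p_i$ starts at $u_i$. Suppose that
\[
P_v\to\bigoplus_{i=1}^tP_{u_i},\qquad x\mapsto(\pm xp_1,\dots,\pm xp_t),
\]
is a minimal projective presentation of an indecomposable injective module $M$. Then each $u_i$ is a source, and there is a nonzero path $q$ starting at $v$ such that:
\begin{enumerate}
\item $\{x\in P_v\mid xp_1=\dots=xp_t=0\}=\Lambda q$;
\item $p_1,\dots,p_t$ are the only nonzero paths $p$ ending at $v$ with $qp=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand side of (1) is $\Omega^2M$. It is spanned by paths, and it is indecomposable by Lemma \ref{lem:perfect}. So it equals $\Lambda q$ for a nonzero path $q$, say from $v$ to $w$. The exact sequence \eqref{eq:dual} therefore begins with
\[
0\to\bigoplus_{i=1}^te_{u_i}\Lambda\xrightarrow{\ (\pm p_i\cdot)\ }e_v\Lambda\xrightarrow{\ q\cdot\ }e_w\Lambda.
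\]
Since $p_i$ is maximal, an arrow ending at $u_i$ would lie in the kernel of the first map. Hence $u_i$ is a source. The image of the first map is spanned by $p_1,\dots,p_t$, which gives (2).
\end{proof}

A \emph{branching vertex} is a vertex at which at least two arrows end. A nontrivial path is \emph{unbranched} if none of its interior vertices is a branching vertex. Lemma \ref{lem:killer} applies in the following two situations.

\begin{lemma}\label{lem:unbranched}
Let $p$ be a nonzero unbranched path from a source $u$ to a vertex $v$. There is a nonzero path $q_p$ with $\{x\in P_v\mid xp=0\}=\Lambda q_p$, and $p$ is the only nonzero path ending at $v$ that is annihilated by $q_p$.
\end{lemma}

\begin{proof}
Write $p=\alpha p'$ with $\alpha$ an arrow, and let $v'$ be the end of $p'$. The paths ending at $v'$ are the final segments of $p'$. Hence $P_u$ is the projective cover of $I_{v'}$, and $\Omega I_{v'}$ is spanned by the nonzero paths from $u$ that are not initial segments of $p'$. The path $p$ is one of these, and none of its proper initial segments is. As $\Omega I_{v'}$ is indecomposable, it equals $\Lambda p$. Now apply Lemma \ref{lem:killer} with $t=1$.
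\end{proof}

\begin{lemma}\label{lem:legs}
Exactly two maximal paths $p_1,p_2$ end at a branching vertex $v$. They start at sources, they have different last arrows, and at least one of them is not unbranched. Moreover, there is a nonzero path $q_v$ starting at $v$ such that $p_1,p_2$ are the only nonzero paths ending at $v$ that are annihilated by $q_v$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_t$ be the maximal paths ending at $v$, with $p_i$ starting at $u_i$. Number them so that $p_1$ and $p_2$ have different last arrows, and let $\alpha$ be the last arrow of $p_1$. The projective cover $f\colon\bigoplus_iP_{u_i}\to I_v$ sends $e_{u_i}$ to $p_i^\vee$. Its kernel $\Omega I_v$ contains $g=(p_1,-p_2,0,\dots,0)$.

For $y=(y_i)\in\bigoplus_iP_{u_i}$, let $\phi(y)$ be the sum of the coefficients of $p_i$ in $y_i$, taken over those $i$ for which $p_i$ has last arrow $\alpha$. Then $\phi(\beta y)=0$ for every arrow $\beta\neq\alpha$, and $\phi(\alpha y)$ is the coefficient of $\alpha^\vee$ in $f(y)$. So $\phi$ vanishes on the radical of $\Omega I_v$, whereas $\phi(g)=1$. By Lemma \ref{lem:top}, $g$ generates $\Omega I_v$. Thus $P_{u_i}$ is a direct summand of $I_v$ for each $i\geq3$, which forces $t=2$. Lemma \ref{lem:killer} now shows that $u_1,u_2$ are sources and provides $q_v$.

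Suppose that both $p_1$ and $p_2$ are unbranched. Then $q_{p_1}$ and $q_{p_2}$ are initial segments of $q_v$. The longer of the two annihilates both $p_1$ and $p_2$, contrary to Lemma \ref{lem:unbranched}.
\end{proof}

We refer to $p_1$ and $p_2$ as the \emph{legs} of $v$. Every nonzero path ending at $v$ is a final segment of a leg.

\begin{proposition}\label{prop:nakayama}
At each vertex of $Q$, at most one arrow ends and at most one arrow starts.
\end{proposition}

\begin{proof}
Passing to $\Lambda^{\op}$, it suffices to rule out a branching vertex $v$. By Lemma \ref{lem:legs}, some leg $p$ of $v$ has an interior branching vertex. Write $p=\sigma\pi$, where $\pi$ ends at the first such vertex $v'$. The path $\pi$ is unbranched and starts at a source, so it is a leg of $v'$. The other leg $\pi'$ of $v'$ is then not unbranched, so it has length at least $2$. Let $\alpha'$ be its last arrow.

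Since $\sigma$ is not a leg of $v$, we have $q_v\sigma\neq0$. On the other hand $q_v\sigma\pi=0$, so $q_\pi$ is an initial segment of $q_v\sigma$. It is not an initial segment of $\sigma$, because $\sigma\pi\neq0$. Hence $\sigma$ is an initial segment of $q_\pi$. As $q_{v'}\pi=0$, the path $q_\pi$ is in turn an initial segment of $q_{v'}$.

The arrow $\alpha'$ is not a leg of $v'$, so $q_{v'}\alpha'\neq0$. It follows that $\sigma\alpha'\neq0$. But $\sigma\alpha'$ is not a final segment of $p$, since $\alpha'$ is not the last arrow of $\pi$. Nor is it a final segment of the other leg of $v$, since it has the same last arrow as $p$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theorem}\label{thm:van}
Let $n\geq3$. The monomial algebras of global dimension $n$ that satisfy \eqref{eq:van} are the algebras $k\mathbb A_m/\mathcal J^\ell$ with $\ell\geq2$, where $m=\frac n2\ell+1$ if $n$ is even and $m=\frac{n+1}2\ell$ if $n$ is odd.
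\end{theorem}

\begin{proof}
Let $\Lambda$ be monomial of global dimension $n$ and satisfy \eqref{eq:van}. By Proposition \ref{prop:nakayama}, it is a Nakayama algebra. A non-projective module $I_j$ has the form $P_u/\Lambda\alpha p'$, where $p'$ is the maximal path ending at $j$ and $\alpha$ is an arrow. The path $\alpha p'$ is maximal too, so $u$ is a source by Lemma \ref{lem:killer}. Some $I_j$ is non-projective, since $0<n<\infty$. Therefore $Q=\mathbb A_m$ for some $m$, and every non-projective $I_j$ has top $S_1$. Dually, every non-injective $P_i$ has socle $S_m$.

Let $\ell=\dim P_1$. The non-projective $I_j$ are those with $j<\ell$. For $j\geq\ell$ we have $I_j\cong P_{i(j)}$, where $i(j)$ is strictly increasing in $j$. The non-injective $P_i$ are proper submodules of $I_m$, so they have $i>i(m)$. Thus $j\mapsto i(j)$ is an increasing bijection from $\{\ell,\dots,m\}$ to $\{1,\dots,i(m)\}$. Hence $i(j)=j-\ell+1$, which means that $\Lambda\cong k\mathbb A_m/\mathcal J^\ell$.

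Now consider any algebra $k\mathbb A_m/\mathcal J^\ell$ with $2\leq\ell\leq m$, and write $m=a\ell+b$ with $1\leq b\leq\ell$. For $1\leq j<\ell$, the minimal projective resolution of $I_j$ has the terms
\[
P_1,\quad P_{j+1},\quad P_{\ell+1},\quad P_{\ell+j+1},\quad P_{2\ell+1},\quad\dots,
\]
for as long as the index is at most $m$. So $I_j$ has projective dimension $2a+1$ if $j<b$, and $2a$ otherwise. By Lemma \ref{lem:perfect}, condition \eqref{eq:van} requires all these dimensions to equal $n$. This happens exactly when $b=1$ and $n=2a$, or $b=\ell$ and $n=2a+1$. These are the cases in the statement.

Conversely, in these cases the global dimension is $n$, because it equals the projective dimension of $D\Lambda$. The dual of the above resolution is
\[
0\to e_1\Lambda\to e_{j+1}\Lambda\to e_{\ell+1}\Lambda\to\cdots,
\]
where the maps are multiplications by paths of lengths $j$ and $\ell-j$ in turn. It is exact except at its last term, so \eqref{eq:van} holds.
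\end{proof}

\begin{corollary}\label{cor:her}
Let $n\geq3$. The $n$-hereditary monomial algebras are the algebras $k\mathbb A_m/\mathcal J^\ell$ with $\ell\geq2$ and $m=\frac n2\ell+1$, where $n$ is even or $\ell=2$. All of them are $n$-RF.
\end{corollary}

\begin{proof}
An $n$-hereditary monomial algebra is one of the algebras in Theorem \ref{thm:van}, so it is representation-finite. Over an $n$-RI algebra, the modules $\Se_n^{-j}P$, for $P$ indecomposable projective and $j\geq0$, are pairwise non-isomorphic, because $\Se_nP$ is not a module. Our algebra is therefore $n$-RF. By \cite[Theorem 3]{Vas19}, an algebra $k\mathbb A_m/\mathcal J^\ell$ of global dimension $n$ is $n$-RF if and only if $n$ is even or $\ell=2$.
\end{proof}

\section{Quadratic monomial algebras for $n=2$}

From now on, a \emph{bipartite graph} $B$ is a finite simple graph with edge set $E$ and specified nonempty colour classes $X$ and $Y$. Suppose that $E\neq\varnothing$. We define $\Lambda_B$ by the quiver with vertices $X\sqcup\{z\}\sqcup Y$, the arrows
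\[
a_x\colon x\to z\quad(x\in X),\qquad b_y\colon z\to y\quad(y\in Y),
\]
and the relations $b_ya_x=0$ for $xy\in E$. This algebra has global dimension $2$. By \cite[Theorem B]{ST21}, every $2$-hereditary quadratic monomial algebra has this form. The graph used in \cite{JSV24} is the bipartite complement of ours.

\subsection{The poset of a bipartite graph}
For $x\in X$ and $y\in Y$, write $x\Rightarrow y$ if $xy\notin E$, and $y\Rightarrow x$ if $xy\in E$.

\begin{definition}\label{def:poset}
Let $\Po_B=(X\sqcup Y)\times\Z$, with $\rk(x,j)=2j$ for $x\in X$ and $\rk(y,j)=2j+1$ for $y\in Y$. For $\xi=(u,i)$ and $\eta=(w,j)$, put $L(\xi,\eta)=\rk\eta-\rk\xi$. We declare $\xi<\eta$ in the following three cases:
\begin{itemize}
\item $L(\xi,\eta)=1$ and $u\Rightarrow w$;
\item $L(\xi,\eta)=2$ and $u\neq w$;
\item $L(\xi,\eta)\geq3$.
\end{itemize}
We say that $\Po_B$ is \emph{Cohen--Macaulay over $k$} if $\tH^i((\xi,\eta);k)=0$ for all $\xi<\eta$ and all $i\neq L(\xi,\eta)-2$.
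\end{definition}

The relation $<$ is transitive, since $u\Rightarrow v\Rightarrow u$ never occurs. It is invariant under translation in $\Z$. An interval $(\xi,\eta)$ has dimension at most $L(\xi,\eta)-2$.

To relate $\Po_B$ to $\Lambda=\Lambda_B$, we use Keller's Calabi--Yau completion \cite{Kel11}. The minimal bimodule resolution of $\Lambda$ has generators indexed by the vertices, the arrows and the relations \cite{Bar97}. Apply $\Hom_{\Lambda^e}(-,\Lambda^e)$ to it and shift by $2$. The result is a complex $\Theta$ of projective bimodules with $\Theta\otimes_\Lambda-\cong\Se_2^{-1}$. Its generators are
\begin{itemize}
\item $c_{xy}\colon y\to x$ for $xy\in E$, in degree $0$;
\item $a_x^*\colon z\to x$ and $b_y^*\colon y\to z$, in degree $-1$;
\item a loop $\omega_i$ at each vertex $i$, in degree $-2$.
\end{itemize}
The differential is given by $dc_{xy}=0$ and
\begin{gather*}
da_x^*=\sum_{y:\,xy\in E}c_{xy}b_y,\qquad db_y^*=\sum_{x:\,xy\in E}a_xc_{xy},\\
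d\omega_x=-a_x^*a_x,\qquad d\omega_y=b_yb_y^*,\qquad d\omega_z=\sum_xa_xa_x^*-\sum_yb_y^*b_y.
\end{gather*}
Let $\Gamma=\bigoplus_{j\geq0}\Theta^{\otimes_\Lambda j}$. This dg algebra lives in non-positive degrees, and its $j$th summand represents $\Se_2^{-j}\Lambda$. It has a basis consisting of the paths in the enlarged quiver that contain no subpath $b_ya_x$ with $xy\in E$.

\begin{proposition}\label{prop:intervals}
Let $u,w\in X\sqcup Y$ and $j\geq0$, and put $\xi=(u,0)$ and $\eta=(w,j)$. If $\xi<\eta$, then
\[
e_w\Ho^i(\Se_2^{-j}P_u)\cong\tH^{\,i+L(\xi,\eta)-2}((\xi,\eta);k)\qquad\text{for all }i.
\]
Otherwise the left-hand side vanishes, except when $\xi=\eta$ and $i=0$.
\end{proposition}

\begin{proof}
Let $e=1-e_z$, and cut each path in $e\Gamma e$ at its visits to $X\sqcup Y$. This shows that $e\Gamma e$ is the path algebra of a quiver on $X\sqcup Y$, whose arrows we call \emph{letters}. The letters are the loops $\omega_u$, the arrows $c_{xy}$, and the nonzero paths $\beta_w\omega_z^m\alpha_u$ with $m\geq0$. Here
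\[
\alpha_x=a_x,\qquad\alpha_y=b_y^*,\qquad\beta_x=a_x^*,\qquad\beta_y=b_y.
\]

Let $K$ be the ideal of $e\Gamma e$ generated by the letters $\omega_u$ and $\beta_u\alpha_u=\pm d\omega_u$, for $u\in X\sqcup Y$. It is closed under $d$. Write $d=d_0+d_1$, where $d_0$ preserves the number of letters and $d_1$ raises it by one. Then $d_0\omega_u=\pm\beta_u\alpha_u$, and $d_0$ vanishes on the other letters. By the K\"unneth formula, $K$ is acyclic for $d_0$. Each $\Theta^{\otimes j}$ is finite-dimensional, so filtering by the number of letters shows that $K$ is acyclic for $d$. We may thus replace $e\Gamma e$ by $e\Gamma e/K$.

Regard a letter in $e_w\Theta^{\otimes j}e_u$ as going from $(u,i)$ to $(w,i+j)$, for any $i$. The letters outside $K$ and their rank differences $L$ are as follows:
\[
\begin{array}{c|c|c|c|c|c}
\text{letter}&b_y\omega_z^ma_x&c_{xy}&a_x^*\omega_z^mb_y^*&a_{x'}^*\omega_z^ma_x&b_{y'}\omega_z^mb_y^*\\ \hline
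L&2m+1&1&2m+3&2m+2&2m+2
\end{array}
\]
For $m=0$, the first column requires $xy\notin E$, and the last two require $x\neq x'$ and $y\neq y'$. So there is exactly one letter $[\eta,\xi]$ for each pair $\xi<\eta$ in $\Po_B$, up to translation. Its degree is $1-L(\xi,\eta)$.

Put $\epsilon_v=1$ for $v\in X$ and $\epsilon_v=-1$ for $v\in Y$. Then $d\omega_z=\sum_v\epsilon_v\alpha_v\beta_v$ and $(-1)^{\deg\beta_w}=-\epsilon_w$. In the Leibniz expansion of $d(\beta_w\omega_z^m\alpha_u)$, a term that is cut at $v$ therefore has the sign $-\epsilon_w\epsilon_v$. This includes the terms coming from $da_x^*$ and $db_y^*$. Modulo $K$ we obtain
\[
d[\eta,\xi]=\sum_{\xi<\zeta<\eta}(-1)^{L(\zeta,\eta)-1}[\eta,\zeta][\zeta,\xi].
\]

Suppose that $\xi<\eta$. The image of $e_w\Theta^{\otimes j}e_u$ in $e\Gamma e/K$ has a basis of words $[\eta,\zeta_1][\zeta_1,\zeta_2]\cdots[\zeta_h,\xi]$, one for each chain $\zeta_1>\dots>\zeta_h$ in $(\xi,\eta)$, the empty chain included. Such a word has degree $h+1-L(\xi,\eta)$. The differential inserts an element $\zeta$ after the first $i$ elements of the chain, with the sign $(-1)^{i+1+L(\zeta,\eta)}$. Multiplying each word by $\prod_{a=1}^h(-1)^{1+L(\zeta_a,\eta)}$ changes this sign to $(-1)^i$. We get the reduced cochain complex of $(\xi,\eta)$, in which the word has degree $h-1$. This proves the formula.

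If $\xi\not<\eta$, there are no words other than the trivial path, which occurs when $\xi=\eta$.
\end{proof}

\subsection{The $2$-representation-infinite case}

\begin{theorem}\label{thm:CM}
The algebra $\Lambda_B$ is $2$-RI if and only if $\Po_B$ is Cohen--Macaulay over $k$.
\end{theorem}

\begin{proof}
The algebra is $2$-RI if and only if $\Ho^{<0}(\Gamma)=0$. By Proposition \ref{prop:intervals}, the poset is Cohen--Macaulay if and only if $\Ho^{<0}(e\Gamma e)=0$. We assume the latter and deal with the vertex $z$.

Fix $x\in X$, and sort the nontrivial paths in $e_x\Gamma e$ by their last arrow. This gives subcomplexes
\[
C_1=\bigoplus_{y:\,xy\in E}c_{xy}\Gamma e\ \subseteq\ C_2=C_1\oplus a_x^*\Gamma e\ \subseteq\ C_3=C_2\oplus\omega_x\Gamma e,
\]
with $C_2/C_1\cong e_z\Gamma e[1]$ and $C_3/C_2\cong e_x\Gamma e[2]$. We have $e_x\Gamma e=ke_x\oplus C_3$ as complexes. By assumption, $C_1$ and $C_3$ have cohomology only in degree $0$, and $C_3/C_2$ only in degree $-2$. The long exact sequences give first $\Ho^i(C_2)=0$ and then $\Ho^i(C_2/C_1)=0$, for all $i\leq-2$. Thus $\Ho^{<0}(e_z\Gamma e)=0$, and so $\Ho^{<0}(\Gamma e)=0$.

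Now fix $y\in Y$, and sort the nontrivial paths in $\Gamma e_y$ by their first arrow, which is some $c_{xy}$, or $b_y^*$, or $\omega_y$. The resulting filtration has the subquotients $\bigoplus_{x:\,xy\in E}\Gamma e_x$, $\Gamma e_z[1]$ and $\Gamma e_y[2]$. The same argument gives $\Ho^{<0}(\Gamma e_z)=0$.
\end{proof}

Next we give a sufficient condition that can be read off from the graph. It is the bipartite form of an extension property that goes back to Erd\H os and R\'enyi \cite{ER63}.

\begin{definition}
We call $B$ \emph{$3$-existentially closed} if $|X|,|Y|\geq3$ and the following holds. For every set $U$ of three vertices of one colour and every $U'\subseteq U$, some vertex of the other colour has $U'$ as its set of neighbours in $U$.
\end{definition}

\begin{theorem}\label{thm:ec}
If $B$ is $3$-existentially closed, then $\Lambda_B$ is $2$-RI over every field.
\end{theorem}

\begin{proof}
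Let $\zeta,\zeta'\in\Po_B$ have the same rank, where we allow $\zeta=\zeta'$. Let $\eta$ lie above both, with $L=L(\zeta,\eta)\geq2$. We claim that some element of rank $\rk\zeta+1$ lies above $\zeta$ and $\zeta'$ and below $\eta$.

If $L=2$, the vertex of $\eta$ differs from those of $\zeta$ and $\zeta'$, and the claim follows directly from the hypothesis. Let $L\geq3$. The hypothesis gives at least two elements of rank $\rk\zeta+1$ above both $\zeta$ and $\zeta'$. At most one element of this rank fails to lie below $\eta$. The claim follows.

Taking $\zeta=\zeta'$, we see that every covering relation raises the rank by one. Taking $\zeta\neq\zeta'$, we see that every closed interval satisfies the hypothesis of Theorem \ref{thm:bjorner}; in the remaining case $L=1$, the element $\eta$ itself covers both. Hence each open interval $(\xi,\eta)$ has reduced cohomology only in degree $L(\xi,\eta)-2$. We conclude by Theorem \ref{thm:CM}.
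\end{proof}

\begin{corollary}\label{cor:almost}
Choose $B$ uniformly at random among the bipartite graphs on given sets $X$ and $Y$ of size $r\geq3$. Then $\Lambda_B$ is $2$-RI over every field with probability at least $1-16\binom r3(7/8)^r$. Every bipartite graph is an induced subgraph of a graph $B$ with this property.
\end{corollary}

\begin{proof}
There are $16\binom r3$ pairs $(U,U')$, and each lacks a suitable vertex with probability $(7/8)^r$. For the second statement, fix a bipartite graph $B_0$. It has a linear number of vertex-disjoint possible positions in $B$, so it occurs as an induced subgraph with probability tending to $1$.
\end{proof}

The Cartan matrix of $\Lambda_B$ determines $B$. So there are at least $(1-o(1))\,2^{r^2}/(r!)^2$ pairwise non-isomorphic $2$-RI quadratic monomial algebras with $2r+1$ simple modules.

\begin{example}
Let $X=Y=\mathbb F_2^6$ and $f(v)=v_1v_2+v_3v_4+v_5v_6$. Join $x$ to $y$ when $f(x+y)=0$. Given distinct $x_1,x_2,x_3\in X$, the number of $y$ with prescribed adjacencies to them has the form
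\[
\frac18\sum_{T\subseteq\{1,2,3\}}\pm\sum_{y\in Y}(-1)^{\sum_{i\in T}f(x_i+y)}.
\]
The term for $T=\varnothing$ is $64$. For $|T|=2$ the exponent is a non-constant affine function of $y$, so the term is $0$. For $|T|$ odd the exponent is $f(y)$ plus an affine function, so the term is $\pm8$. The number in question is thus at least $(64-32)/8=4$. By symmetry, $B$ is $3$-existentially closed, and $\Lambda_B$ is $2$-RI.
\end{example}

\subsection{The $2$-representation-finite case}
The graph $B$ is \emph{semi-regular} if all vertices in $X$ have the same degree $p$ and all vertices in $Y$ have the same degree $q$. We put $r=|X|$ and $s=|Y|$, so that $|E|=rp=sq$. The \emph{subdivision} of a graph $G$ is the incidence graph of its edges and its vertices. The \emph{Heawood graph} is the incidence graph of the Fano plane. The rest of the paper proves the following result.

\begin{theorem}\label{thm:RF}
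Suppose that $B$ is semi-regular and that $\Lambda_B$ is $2$-RF. Up to exchanging $X$ and $Y$ and taking the bipartite complement, $B$ is a single edge, the cycle of length $8$, the subdivision of $K_{3,3}$ or of $K_5$, or the Heawood graph.
\end{theorem}

We first collect some restrictions that hold without semi-regularity.

\begin{lemma}\label{lem:RF}
Let $\Lambda_B$ be $2$-RF.
\begin{enumerate}
\item No vertex of $B$ has its neighbourhood contained in that of another vertex of the same colour.
\item For $L$ large enough, there are no two-element sets of vertices $U_0,\dots,U_L$ such that $u\Rightarrow w$ for all $i<L$, $u\in U_i$ and $w\in U_{i+1}$.
\item If $g$ is a colour-preserving automorphism of $B$ with fixed vertices of both colours, and $B^g$ is the subgraph induced on the fixed vertices, then the M\"obius function of $\Po_{B^g}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
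(1) The algebra is $2$-hereditary. By Proposition \ref{prop:intervals} with $i=-1$, no interval $(\xi,\eta)$ with $L(\xi,\eta)=2$ is empty. This is the assertion.

For (2) and (3), note that each indecomposable projective $P$ satisfies $\Se_2^{-j}P\cong P'[2]$ for some $j\geq1$ and some indecomposable projective $P'$. Hence the objects $\Se_2^{-j}P$, $j\geq0$, are shifts of finitely many bounded complexes, and the shift tends to infinity with $j$. By Proposition \ref{prop:intervals}, the total dimension of $\tH^*((\xi,\eta);k)$ is bounded, and $\tH^{L(\xi,\eta)-2}((\xi,\eta);k)=0$ once $L(\xi,\eta)$ is large.

(2) Place $U_0,\dots,U_L$ in consecutive ranks of $\Po_B$, and choose $\xi\in U_0$ and $\eta\in U_L$. The order complex of $(\xi,\eta)$ contains the join of $U_1,\dots,U_{L-1}$, which is a sphere of the top dimension $L-2$. Thus $\tH^{L-2}((\xi,\eta);k)\neq0$, and $L$ is bounded.

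(3) The fixed points of $g$ in $\Po_B$ form $\Po_{B^g}$, and a chain that is stable under $g$ is fixed pointwise. Let $\xi<\eta$ be fixed points. By the Hopf trace formula, the M\"obius function of $\Po_{B^g}$ at $(\xi,\eta)$ is the alternating sum of the traces of $g$ on $\tH^*((\xi,\eta);\mathbb Q)$. Its absolute value is at most the total dimension of this space, which is at most that of $\tH^*((\xi,\eta);k)$.
\end{proof}

Exchanging the colours, or taking the bipartite complement, reverses the relation $\Rightarrow$ and turns $\Po_B$ into its opposite. The three conclusions of Lemma \ref{lem:RF} are therefore preserved by both operations.

The next lemma is a slightly sharper form of the restrictions in \cite[Theorems 1.1 and 1.3]{JSV24}. We derive it from the poset because we also need it for a fixed subgraph. Let $N$ be the $X\times Y$ adjacency matrix of $B$. We write $\one_X$ and $\one_Y$ for all-ones vectors, and $J$ for all-ones matrices.

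\begin{lemma}\label{lem:spectral}
Let $B$ be semi-regular, possibly without edges, and suppose that the M\"obius function of $\Po_B$ is bounded. Put $\kappa=r+s+pq-|E|$.
\begin{enumerate}
\item We have $\|Nf\|<2\|f\|$ for all nonzero $f\in\mathbb R^Y$ orthogonal to $\one_Y$. In particular, $B$ does not contain two disjoint cycles with no edge between them.
\item Either $\kappa\in\{1,2,3\}$ or $(r,s,p,q)=(4,4,2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(t)$ be the matrix whose $(u,w)$ entry is $\sum t^{L(\xi,\eta)}$, where $\xi=(u,0)$ and the sum runs over the elements $\eta=(w,j)\geq\xi$. Explicitly,
\[
Z(t)=\begin{pmatrix}(1-t^2)I+\frac{t^2}{1-t^2}J&\frac{t}{1-t^2}J-tN\\[4pt] tN^T+\frac{t^3}{1-t^2}J&(1-t^2)I+\frac{t^2}{1-t^2}J\end{pmatrix}.
\]
The coefficients of $Z(t)^{-1}$ are the values of the M\"obius function. As they are bounded, $Z(t)^{-1}$ has no pole with $|t|<1$ and no multiple pole with $|t|=1$. The span of $\one_X$ and $\one_Y$ is invariant under $Z(t)$, and so is its orthogonal complement.

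(1) Let $\lambda>0$ be a singular value of $N$ on $\one_Y^\perp$. A pair of singular vectors spans a plane on which $Z(t)$ acts by
\[
\begin{pmatrix}1-t^2&-\lambda t\\ \lambda t&1-t^2\end{pmatrix}.
\]
The inverse has the entry $\lambda t/((1-t^2)^2+\lambda^2t^2)$, which has a forbidden pole if $\lambda\geq2$. Thus $\lambda<2$, and the second largest eigenvalue of $B$ is smaller than $2$. Two disjoint cycles with no edge between them would contradict this, by interlacing.

(2) In the basis $\one_X,\one_Y$, the restriction of $Z(t)$ is
\[
\begin{pmatrix}1-t^2+\frac{rt^2}{1-t^2}&\frac{st}{1-t^2}-pt\\[4pt] qt+\frac{rt^3}{1-t^2}&1-t^2+\frac{st^2}{1-t^2}\end{pmatrix}.
\]
Using $rp=sq$, we find that its determinant is $\Delta=(1-t^2)^2+\kappa t^2$. The diagonal entries of its inverse are
\[
\frac{(1-t^2)^2+st^2}{(1-t^2)\Delta}\qquad\text{and}\qquad\frac{(1-t^2)^2+rt^2}{(1-t^2)\Delta}.
\]
If $\kappa\notin\{1,2,3\}$, then $\Delta$ has a root with $0<|t|<1$ or a multiple root with $|t|=1$. Both numerators must vanish there, so $r=s=\kappa$. It follows that $p=q$ and $r(p-1)=p^2$, whence $p=2$ and $r=4$.
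\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RF}]
First, $B$ does not consist of two disjoint edges. For that graph $\Omega I_z\cong P_z$, so $I_z$ has projective dimension $1$, contrary to \eqref{eq:van}. This graph is preserved by both of our symmetries, and from here on we use only Lemmas \ref{lem:RF} and \ref{lem:spectral}. We may therefore assume that $s\leq r$ and $2p\leq s$. In particular $p\leq q$.

If $p=0$, then $r=s=1$ by Lemma \ref{lem:RF}(1), and $B$ is the complement of a single edge. If $p=1$, the same lemma gives $q=1$. Then $\kappa=r+1$, so $r=2$, which we have excluded. If $p=q=2$, then $\kappa=4$ and $r=s=4$, and Lemma \ref{lem:RF}(1) shows that $B$ is the cycle of length $8$.

In all other cases we have $p\geq2$, $q\geq3$ and $\kappa\in\{1,2,3\}$. The definition of $\kappa$ can be rewritten as
\begin{equation}\label{eq:param}
s(pq-p-q)=p(pq-\kappa).
\end{equation}
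Since $s\geq2p$, this gives $(p-2)(q-2)\leq4-\kappa\leq3$. Thus either $p=2$, or $p=3$ and $q\leq5$.

\medskip\noindent\textbf{Case $p=2$.}
By Lemma \ref{lem:RF}(1), $B$ is the subdivision of a simple $q$-regular graph $G$ on $Y$. Apply Lemma \ref{lem:spectral}(1) to the difference of the basis vectors at $y$ and $y'$. This gives $q<5$ if $y$ and $y'$ are adjacent in $G$, and $q<4$ if they are not. So either $G=K_5$ or $q=3$.

If $q=3$, then $s\in\{6,8,10\}$ by \eqref{eq:param}. Let $\gamma$ be the girth of $G$. Deleting the vertices of a shortest cycle leaves $s-\gamma$ vertices and $\frac32s-2\gamma$ edges. If $2\gamma\leq s$, what is left contains a cycle. Two disjoint cycles in $G$ give two disjoint cycles in $B$ with no edge between them, which is impossible. Hence $\gamma>s/2$. A cubic graph of girth at least $5$ has at least $10$ vertices, and one of girth at least $6$ has at least $14$. It follows that $s=6$ and that $G$ has no triangles, so $G=K_{3,3}$.

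\medskip\noindent\textbf{Case $p=3$.}
By \eqref{eq:param}, either $s=6$ and $r=2q$, or $q=3$ and $r=s\in\{7,8\}$. We view the elements of $X$ as triples in $Y$. Call a pair in $Y$ \emph{thick} if it lies in at least two triples.

Let $s\in\{6,7\}$, and suppose that $U$ is a thick pair. At least $r-2q+2$ triples avoid $U$. For $s=6$ we get two triples in a set of size $4$, and for $s=7$ we get three triples in a set of size $5$. In both cases two of these triples, say $x$ and $x'$, contain a common pair $U'$. Then $U'$ is thick, and
\[
U'\Rightarrow\{x,x'\}\Rightarrow U
\]
elementwise. Iterating, we contradict Lemma \ref{lem:RF}(2). So there is no thick pair. This rules out $s=6$, where the $q\geq3$ triples through a point cannot otherwise be disjoint. For $s=7$ it says that the triples form the Fano plane.

Finally, let $s=8$. Suppose that $B$ has a cycle of length $4$. By Lemma \ref{lem:RF}(1), this cycle and its neighbours make up $8$ vertices, and these meet at most $16$ of the $24$ edges. The other $8$ vertices span at least $8$ edges and thus contain a cycle. This contradicts Lemma \ref{lem:spectral}(1).

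So $B$ is the incidence graph of a configuration of type $(8_3)$. There is only one such configuration, that of M\"obius and Kantor \cite{Gru09}. We may therefore take $X=Y=\mathbb F_3^2\setminus\{0\}$, with $x$ adjacent to $y$ when $\det(x,y)=1$. A transvection $g\in\mathrm{SL}_2(\mathbb F_3)$ acts on $B$. It fixes two vertices of each colour, and no two of them are adjacent. Thus $B^g$ is semi-regular with parameters $(2,2,0,0)$ and $\kappa=4$. This contradicts Lemma \ref{lem:RF}(3) and Lemma \ref{lem:spectral}(2).
\end{proof}

\begin{remark}
The converse of Theorem \ref{thm:RF} depends on the field. For the Heawood graph, every interval $(\xi,\eta)$ with $L(\xi,\eta)=2$ has exactly two elements. In any interval, the sum of the chains that meet every intermediate rank is therefore a cycle modulo $2$. Such chains exist in arbitrarily long intervals, so the top cohomology modulo $2$ does not eventually vanish. By the proof of Lemma \ref{lem:RF}, the algebra of the Heawood graph is not $2$-RF in characteristic $2$.
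\end{remark}

\end{document}
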